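\documentclass[prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\as}{a_{\rm s}}
\newcommand{\mur}{\mu_{\rm R}}
\newcommand{\AL}{A_{\rm L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Parton shower evolution at second order with full color and spin
for electron-positron annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum parton shower evolves a density matrix in color and spin. Nagy and
Soper have formulated this evolution beyond leading order and have derived its
splitting operators at order $\alpha_{\rm s}$. We construct the operators at
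order $\alpha_{\rm s}^2$, for any number of massless partons and with no
approximation in color or spin. The double real, real-virtual, and double
virtual operators are given explicitly in four dimensions. Using standard
results on the infrared behavior of loop amplitudes, we show that they account
for all poles and all soft and collinear singularities of the density matrix
through next-to-next-to-leading order. We also show that the nonsingular terms
can be chosen so that the second order equation has Lindblad form. The
evolution is then completely positive and adds one parton at a time.
\end{abstract}

\maketitle

\tableofcontents

%======================================================================
\section{Introduction}
\label{sec:intro}

For a parton shower that treats color and spin exactly, a complete set of
splitting functions has so far been available only at order $\alpha_{\rm s}$.
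This paper supplies the order $\alpha_{\rm s}^2$ functions for $e^+e^-$
annihilation into any number of massless partons.

We use the description of a shower developed by Nagy and Soper
\cite{NSI,NSAllOrder,NS26}. The partons are represented by a vector $|\rho)$ in
the statistical space, that is, by a density matrix that depends on their
momenta. The total probability is $(1|\rho)$. The infrared singularities of QCD
below a scale $\mu$ are collected in a process independent operator $\cD(\mu)$,
which defines the shower by
\begin{equation}
\label{eq:shower}
\cU(\mu_{\rm f},\mu_{\rm H}) = \cD^{-1}(\mu_{\rm f})\,\cD(\mu_{\rm H})
= \mathbb{T}\exp\int_{\mu_{\rm f}}^{\mu_{\rm H}}\frac{d\mu}{\mu}\,\cS(\mu)\;,
\qquad \cS = \cD^{-1}\dot\cD\;.
\end{equation}
A dot denotes $d/d\ln\mu$. With $\as = \alpha_{\rm s}/(2\pi)$, the splitting
operator has the expansion
\begin{equation}
\label{eq:expansion}
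\cS = \as\big[\cS^{(1,0)} + \cS^{(0,1)}\big]
+ \as^2\big[\cS^{(2,0)} + \cS^{(1,1)} + \cS^{(0,2)}\big] + \cdots\;,
\end{equation}
where the superscripts count real emissions and virtual loops. In
$4-2\epsilon$ dimensions, there are three requirements.
\begin{enumerate}
\item Probability is conserved: $(1|\cD = (1|$.
\item If $|\rho)$ is the perturbative QCD state for $m$ well separated jets,
then $\cD^{-1}(\mu)|\rho)$ is finite at $\epsilon = 0$ and is absolutely
integrable over all unresolved regions.
\item The operator $\cS(\mu)$ is finite at $\epsilon = 0$.
\end{enumerate}
Ref.~\cite{NS26} sets up a framework aimed at meeting these requirements at any
order and derives $\cS^{(1,0)}$ and $\cS^{(0,1)}$. It sketches the
cancellations expected at second order and leaves the three second order
operators open.

We obtain two results. The first is an explicit $\cD$ that meets all three
requirements through order $\as^2$, for every $m$ and every number of colors.
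Its splitting operators are listed in Eq.~(\ref{eq:result}). The second is that
a different choice of nonsingular terms removes $\cS^{(2,0)}$ altogether and
gives the Lindblad equation (\ref{eq:lindblad}), which meets the same
requirements. Thus second order accuracy with exact color and spin does not
force negative branching probabilities.

The method is to work with amplitudes and to give each final state a single
clustering history. All terms that must cancel then involve the same mapped
momenta. The poles factor out exactly, and convergence follows from two
elementary bounds on tree graphs. We derive what we need at tree level. For
loops we use the three published results stated in Sec.~\ref{sec:inputs}, at
their usual level of rigor. We do not analyze logarithmic accuracy, and we do
not construct an event generator.

There is much earlier work on parts of this problem. Unique histories are the
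basis of sector showers \cite{Sector}, and we borrow that idea. Second order
kernels and matching in this approach have been developed in
Refs.~\cite{LiSkands,CampbellNNLO,ElMenoufi}, with leading color or for a
particular process. Double soft and triple collinear terms have been added to
dipole showers in Refs.~\cite{HochePrestel,Dulat,Gellersen}. Leading color
double soft corrections and double real matching are part of the showers of
Refs.~\cite{PanSoft,PanNNLL,PanMatch}. With full color, second order evolution
has been studied for soft radiation
\cite{CaronHuot,BecherRauhXu,PlatzerRuffa,PlatzerIR}. Tree level double emission
kernels for the density matrix are the subject of Ref.~\cite{Loschner}. The
Lindblad form of first order soft gluon evolution \cite{Angeles} is known and is
used in Ref.~\cite{Araz}. We know of no earlier construction that contains all
soft, collinear, and virtual terms of second order with full color and spin at
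arbitrary multiplicity.

%======================================================================
\section{Statistical space and clustering histories}
\label{sec:space}

We work in the rest frame of the total momentum $Q$ and set $Q^2 = 1$. A
configuration $x$ is an unordered set of lightlike momenta
$p_k = E_k(1,\vec n_k)$ that sum to $Q$. Let $\cH(x)$ be the space of color
singlet states of these partons, including their flavors and spins, with the
usual signs for fermions. A statistical state assigns to each $x$ an operator
$\rho(x)$ on $\cH(x)$, and
\begin{equation}
(1|\rho) = \sum_n \int\! d\Phi_n\, \Tr\rho(x)\;.
\end{equation}
The phase space measure $d\Phi_n$ includes a factor $1/n!$. We keep matrix
elements that are off diagonal in flavor. The space of Ref.~\cite{NS26} is the
flavor diagonal part of ours, and this is the part that measurements see. The
enlargement lets us cluster partons without regard to flavor, so that a soft
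$q\bar q$ pair needs no special treatment.

The hardness of a configuration is measured with the Durham distance
\cite{Durham},
\begin{equation}
t(x) = \min_{k\ne l}\kappa_{kl}\;,\qquad
\kappa_{kl} = \min(E_k,E_l)\,|\vec n_k - \vec n_l|\;.
\end{equation}
We always call the closest pair $(i,j)$, with $j$ the softer parton.\footnote{Ties
occur on a set of measure zero and are ignored.} Their opening angle is
$\theta$, and $z_j = 1 - z_i = E_j/(E_i+E_j)$. No parton is nearer in angle to
$j$ than $i$ is, since $\kappa_{jk}\le E_j|\vec n_j - \vec n_k|$.

To form the parent of $x$, we delete $j$ and give its energy to $i$, leaving the
direction of $i$ unchanged. This is winner-take-all recombination \cite{WTA}. We
then restore the total momentum by a boost and a rescaling, as in the soft
mapping of Ref.~\cite{NS26}. Repeating this step gives a history
\begin{equation}
x_{m+2}\to x_{m+1}\to x_m\;,\qquad
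t_2 = t(x_{m+2})\;,\quad t_1 = t(x_{m+1})\;,\quad t_0 = t(x_m)\;.
\end{equation}
Each parton $l$ of $x_m$ has one {\em survivor} in $x_{m+1}$ and in $x_{m+2}$,
the parton that was never deleted on the way to $l$. We fix $\tau > 0$ and say
that $x_m$ is {\em resolved} if $t_0\ge\tau$. For $m=2$ we have $t_0 = 1$.

In estimates, $\lesssim$ means $\le$ up to a constant, which may depend on $m$
and, for resolved $x_m$, on $\tau$ and the process. The symbols $\delta$ and $R$
denote a small and a large positive exponent, and
$\ell(t) = 1+|\ln t|$.\footnote{As is customary, bounds derived in integer
dimensions are applied to the coefficients of the tensor structures in
$4-2\epsilon$ dimensions. The continuation supplies factors $t^{-\cO(\epsilon)}$,
which do not spoil a positive power of $t$ when $|\epsilon|$ is small.}

Appendix \ref{sec:mapping} gives the inverse mapping and a measure $d\omega$ for
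one emission such that $g^2 d\Phi_{m+1} = \as\, d\Phi_m\, d\omega$. We include
the factor $g^2$ for each emission in the measure and omit it from the
amplitudes. The appendix also shows that, for $f\ge0$,
\begin{equation}
\label{eq:measurebound}
\int\! d\omega\,\frac{f(t)}{t^2}\lesssim\int\!\frac{dt}{t}\,\ell(t)\,f(t)\;,
\end{equation}
and that histories are ordered except in a thin strip:
\begin{equation}
\label{eq:strip}
t_2 - t_1\lesssim t_1^2\;.
\end{equation}

%======================================================================
\section{Singularities of loop amplitudes}
\label{sec:inputs}

By a {\em source} we mean a renormalized, gauge invariant local operator, such
as the electromagnetic current. Its amplitude $M(x)$ is a vector in $\cH(x)$. We
write $M_n$ for the tree amplitude at $x_n$ and $M_n^{(1)}$ for the coefficient
of $\as$ in its loop expansion. We use $\overline{\rm MS}$ renormalization at
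scale $\mur$, with $s_{kl} = 2p_k\cdot p_l$, color generators $T_k$, Casimirs
$C_k$, $\gamma_q = \frac32 C_F$, and
$\gamma_g = \frac{11}{6}C_A - \frac23 T_R n_f$. Three known results will be
needed.

{\em Poles.} Through two loops, $M = Z\hat M$, where $\hat M$ is finite at
$\epsilon = 0$ and smooth away from soft and collinear configurations. The
matrix $Z$ is the same for all sources \cite{Catani98,Aybat,BecherNeubert}. Its
first order coefficient is
\begin{equation}
\label{eq:Z1}
Z^{(1)} = -\frac{\cC}{2\epsilon^2} - \frac{G + i\pi\cC}{2\epsilon}\;,\qquad
\cC = \sum_k C_k\;,\qquad
G = \sum_k\gamma_k - \sum_{k\ne l}T_k\cdot T_l\,\ln\frac{\mur^2}{s_{kl}}\;.
\end{equation}

{\em One loop factorization.} Let $x_m$ be resolved. When $j$ is a soft gluon
with color $a$ and polarization $\varepsilon$, the unrenormalized amplitude
behaves as \cite{CataniGrazzini}
\begin{equation}
\label{eq:soft}
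M^{(1)}_{m+1}\simeq \sum_k T^a_k\eta_k\, M_m^{(1)} + A_{\rm soft}M_m\;,\qquad
A_{\rm soft} = if^{abc}\sum_{k\ne l}T_k^bT_l^c\,(\eta_k-\eta_l)\,
\sigma\!\left(\frac{s_{kj}s_{lj}}{s_{kl}}\right).
\end{equation}
Here $\eta_k = p_k\cdot\varepsilon^*/p_k\cdot p_j$, with momenta taken from
$x_{m+1}$, and
\begin{equation}
\sigma(\Lambda^2) = -\frac{1}{2\epsilon^2}\,
\frac{e^{\gamma_E\epsilon}\,\Gamma^3(1-\epsilon)\Gamma^2(1+\epsilon)}
{\Gamma(1-2\epsilon)}\left(\frac{\mur^2e^{i\pi}}{\Lambda^2}\right)^{\epsilon}.
\end{equation}
A soft quark is not singular at leading power. When $i$ and $j$ become collinear
with parent $P$ \cite{BDKS,KosowerUwer,CdFR},
\begin{equation}
\label{eq:coll}
M^{(1)}_{m+1}\simeq {\rm Sp}\,M_m^{(1)} + (r\,{\rm Sp} + {\rm Sp}_{\rm H})M_m\;.
\end{equation}
The matrix ${\rm Sp}$ is the tree splitting amplitude. With
$F(z) = {}_2F_1(1,-\epsilon;1-\epsilon;1-1/z)$,
\begin{equation}
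\label{eq:r}
\begin{split}
r ={}& \frac{e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}
{2\epsilon^2\,\Gamma(1-2\epsilon)}
\left(\frac{\mur^2e^{i\pi}}{s_{ij}}\right)^{\epsilon}
\Big\{C_P - C_i - C_j + \epsilon\,(\gamma_P-\gamma_i-\gamma_j+\gamma_g)\\
&\qquad - (C_P+C_i-C_j)[F(z_i)-1] - (C_P+C_j-C_i)[F(z_j)-1]\Big\}\;.
\end{split}
\end{equation}
The remainder ${\rm Sp}_{\rm H}$ consists of the rational terms tabulated in
Ref.~\cite{BDKS}. It has no pole and is $\cO(z_j^{1/2}/t)$. Compared with the
leading behavior $1/t$, and up to logarithms, the corrections to
Eq.~(\ref{eq:soft}) are suppressed by a power of $z_j$ and those to
Eq.~(\ref{eq:coll}) by a power of $\theta$. This includes the region that is
both soft and collinear. It is in this form that the two formulas are used in
local subtraction schemes \cite{Somogyi}.

{\em Cancellation.} For any source, an infrared safe cross section has no poles
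\cite{Kinoshita,LeeNauenberg,Sterman}.

We can now specify the state in requirement 2. It is $\rho = MM^\dagger$ on the
configurations $x_m$, $x_{m+1}$, and $x_{m+2}$ whose history has a resolved
$x_m$. These components are kept through two, one, and zero loops, respectively.

%======================================================================
\section{Emission amplitudes}
\label{sec:amplitudes}

\subsection{Tree level}

We use temporal gauge, $Q\cdot A = 0$. For a gluon of momentum $q = E(1,\vec v)$
the propagator is the spatial matrix $i(1-\vec v\,\vec v^{\,T})/q^2$. Every line
of a tree graph has $E>0$, so the gauge introduces no spurious singularity.

For a set $I$ of final partons, let $V(I;p)$ be the sum of the tree graphs in
which one line turns into the partons of $I$. This is the Berends-Giele current
\cite{BerendsGiele}. It includes the propagator of the initial line, unless $I$
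has just one member. We contract the initial line with a wave function for a
lightlike momentum $p$,
\begin{equation}
\label{eq:chi}
\chi_g = \vec\varepsilon\,(p,s)\;,\qquad
\chi_q = \frac{\gamma^0U(p,s)}{2\sqrt{p^0E_I}}\;,\qquad
\chi_{\bar q} = \frac{\overline V(p,s)\gamma^0}{2\sqrt{p^0E_I}}\;,
\end{equation}
where $E_I$ is the energy of $I$. These differ from the wave functions of
Ref.~\cite{NS26} in the factor $E_I$, which keeps the current under control when
$p$ is soft. Thus $V(I;p)$ maps the flavor, color, and spin states of one parton
to those of the partons in $I$. We choose the sign of $g$ so that a soft gluon
couples to $+T_k\eta_k$.

The amplitudes for $k=1$ or $2$ emissions are the maps from $\cH(x_m)$ to
$\cH(x_{m+k})$ given by
\begin{equation}
\label{eq:Ak}
A_k = \sum_{\{I_1,\dots,I_m\}}\ \bigotimes_{l=1}^m V(I_l;p_l)\;.
\end{equation}
The $p_l$ are the momenta of $x_m$. The sum runs over the partitions of the
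partons of $x_{m+k}$ in which $I_l$ contains the survivor of $l$. Only currents
with at most three final partons occur. In a product $A_1A_1$, the two factors
refer to the two steps of the history.

Appendix \ref{sec:bounds} establishes three sets of estimates. For all
configurations,
\begin{equation}
\label{eq:P1}
\|A_1\|\lesssim\frac1t\;,\qquad \|A_2\|\lesssim\frac{1}{t_1t_2}\;.
\end{equation}
For any source and resolved $x_m$,
\begin{equation}
\label{eq:P2}
\|M_{m+1}-A_1M_m\|\lesssim\frac{t_1^\delta}{t_1}\;,\qquad
\|M_{m+2}-A_2M_m\|\lesssim\frac{t_1^\delta}{t_1t_2}\;.
\end{equation}
Finally, for any source and all configurations,
\begin{equation}
\label{eq:P3}
\|M_{m+2}-A_1M_{m+1}\| + \|A_2-A_1A_1\|\lesssim\frac{t_2^\delta\,t_1^{-R}}{t_2}\;.
\end{equation}
The double soft, triple collinear, and mixed limits of $M_{m+2}$ are well known
\cite{CampbellGlover,CGtree}. Eq.~(\ref{eq:P2}) covers all of them with one
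amplitude and with an error that is uniform in $t_2$.

\subsection{One loop}

We define the one loop emission amplitude by
\begin{equation}
\label{eq:AL}
\AL = A_{\rm soft} + r\,V(\{i,j\};p_i) + {\rm Sp}_{\rm H}
- C_A\,\sigma(t^2)\,T_i^a\eta_i\;,
\end{equation}
with the negative powers of $\epsilon$ deleted from $\sigma$ and $r$. For
example, at $\epsilon=0$,
$\sigma(\Lambda^2)\to-\frac14[\ln(\mur^2/\Lambda^2)+i\pi]^2-\pi^2/24$. The first
and last terms are present only when $j$ is a gluon. We evaluate
${\rm Sp}_{\rm H}$ with the actual $z_j$, $s_{ij}$, and azimuth of the pair.
Spin states before and after the mapping are identified by the rotation that
takes one direction into the other.

The last term of Eq.~(\ref{eq:AL}) removes the collinear limit of the first,
because $if^{abc}T_i^b\sum_{l\ne i}T_l^c = \frac12C_AT_i^a$ on color singlets.
It also removes the soft limit of the second, because
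$F(z)\to\Gamma(1+\epsilon)\Gamma(1-\epsilon)z^{-\epsilon}$ for $z\to0$. So $\AL$
has the correct soft limit and the correct collinear limit. In either limit,
color conservation shows that the deleted poles plus the coupling counterterm
$-\gamma_gA_1/(2\epsilon)$ equal $[Z^{(1)},A_1]$. Here and below, the two
matrices in such a commutator refer to the configurations after and before the
emission.

It follows that the error made in factorizing $\hat M^{(1)}_{m+1}$ is suppressed
by a power of $z_j$ and also by a power of $\theta$. It is then suppressed by a
power of $z_j\theta\lesssim t_1$. For resolved $x_m$ we obtain
\begin{equation}
\label{eq:P4}
\|\hat M^{(1)}_{m+1} - A_1\hat M^{(1)}_m - \AL M_m\|\lesssim\frac{t_1^\delta}{t_1}\;,
\qquad \|\AL\|\lesssim\frac{\ell(t_1)^2}{t_1}\;.
\end{equation}

One small adjustment is useful. At $\epsilon=0$, the derivative of $\AL$ with
respect to $\ln\mur^2$ is the residue of the deleted single pole. Hence, up to
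terms $\cO(t^{\delta-1})$,
\begin{equation}
\label{eq:RG}
\frac{\partial\AL}{\partial\ln\mur^2}
= \frac{\gamma_g}{2}A_1 - \frac12\,[G+i\pi\cC,A_1]\;.
\end{equation}
We make this exact by keeping Eq.~(\ref{eq:AL}) at $\mur=t$ and integrating
Eq.~(\ref{eq:RG}) from there. The change in $\AL$ is power suppressed and
independent of $\epsilon$, so Eq.~(\ref{eq:P4}) still holds.

%======================================================================
\section{The infrared singular operator}
\label{sec:D}

\subsection{Definition}

Following Ref.~\cite{NS26}, we first build an operator $\cA_0(\mu)$ that makes
only unresolved emissions. We take
\begin{equation}
\cA_0(\mu) = \cZ\,\cR(\mu)\;,\qquad \cZ\rho = Z\rho Z^\dagger\;,
\end{equation}
where, through order $\as^2$,
\begin{equation}
\label{eq:R}
\cR(\mu)\rho = \rho
+ \as\!\int_{t<\mu}\!\!d\omega\,(A_1+\as\AL)\,\rho\,(A_1+\as\AL)^\dagger
+ \as^2\!\int_{t_2<t_1<\mu}\!\!d\omega_1d\omega_2\,A_2\,\rho\,A_2^\dagger\;.
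\end{equation}
In formulas of this kind, each integrand is assigned to the configuration that
the emissions produce. All poles are in $\cZ$, which stands on the left and does
not depend on $\mu$.

The inclusive probability defines a Hermitian matrix
$W = 1+\as W^{(1)}+\as^2W^{(2)}$ on $\cH(x)$ by
\begin{equation}
(1|\cA_0(\mu)|\rho) = \sum_n\int\! d\Phi_n\,\Tr[W(x;\mu)\rho(x)]\;.
\end{equation}
We set
\begin{equation}
\label{eq:Ddef}
\cD = \cA_0\,\cX^{-1}\;,\qquad \cX\rho = X\rho X^\dagger\;,\qquad
X = \exp\!\left[\frac{i\pi\as}{2}\,\cC\ln\frac{\mur^2}{\mu^2}
+\as^2\,\Omega\right]W^{1/2}\;.
\end{equation}
The finite anti-Hermitian matrix $\Omega$ will be chosen in Sec.~\ref{sec:S}.
The operator $\cX$ is our choice for the operator $[\cA_0]_{\mathbb P}$ of
Ref.~\cite{NS26}. Since $X^\dagger X = W$, we have $(1|\cX = (1|\cA_0$, and
requirement 1 holds.

\subsection{The subtracted state}
\label{sec:subtracted}

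Let $\hat\rho = \hat M\hat M^\dagger$ and
$|h) = \cA_0^{-1}|\rho) = \cR^{-1}|\hat\rho)$. Solving along a history gives
\begin{equation}
\begin{split}
h_m ={}& \hat\rho_m\;,\\
h_{m+1} ={}& \hat\rho_{m+1}
- \theta(t_1<\mu)\,(A_1+\as\AL)\,\hat\rho_m\,(A_1+\as\AL)^\dagger\;,\\
h_{m+2} ={}& \hat\rho_{m+2} - \theta(t_2<\mu)\,A_1h_{m+1}A_1^\dagger
- \theta(t_2<t_1<\mu)\,A_2\hat\rho_mA_2^\dagger\;,
\end{split}
\end{equation}
each truncated at the appropriate loop order. None of these has a pole. We now
show that they are absolutely integrable.

For $m+1$ partons, Eqs.~(\ref{eq:P1}), (\ref{eq:P2}), and (\ref{eq:P4}) give
\begin{equation}
\label{eq:h1}
t_1^2\,\|h_{m+1}\|\lesssim t_1^\delta\;,
\end{equation}
which is integrable by Eq.~(\ref{eq:measurebound}).

For $m+2$ partons there are three regions. If $t_1>\mu$, the only singularity is
at $t_2\to0$, and Eq.~(\ref{eq:P3}) removes it. If $t_1<\mu$ and $t_1<t_2$, we
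have only $(t_1t_2)^2\|h_{m+2}\|\lesssim1$. However, by Eq.~(\ref{eq:strip})
this region has width $\cO(t_1)$ in $\ln t_2$, so its integral converges.
Finally, for $t_2<t_1<\mu$, we can group the terms in two ways:
\begin{equation}
\begin{split}
h_{m+2} ={}& \big[\hat\rho_{m+2}-A_2\hat\rho_mA_2^\dagger\big]
- A_1h_{m+1}A_1^\dagger\\
={}& \big[\hat\rho_{m+2}-A_1\hat\rho_{m+1}A_1^\dagger\big]
- \big[A_2\hat\rho_mA_2^\dagger
- A_1A_1\hat\rho_mA_1^\dagger A_1^\dagger\big]\;.
\end{split}
\end{equation}
We apply Eqs.~(\ref{eq:P2}) and (\ref{eq:h1}) to the first line and
Eq.~(\ref{eq:P3}) to the second. The smaller of two numbers does not exceed any
weighted geometric mean of them, so
\begin{equation}
\label{eq:h2}
(t_1t_2)^2\,\|h_{m+2}\|\lesssim
\min\!\big(t_1^\delta,\;t_2^\delta\,t_1^{-R}\big)\le t_2^{\delta^2/(\delta+R)}\;.
\end{equation}
Since $t_2<t_1$, this power makes both integrals converge. The estimate holds
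for every relation between the two scales, so that no nested or overlapping
limit remains to be examined.

Because $\cD^{-1}|\rho) = \cX|h)$, it remains to control $W$.

\subsection{Inclusive probability at first order}

At first order,
$W^{(1)} = Z^{(1)}+Z^{(1)\dagger}+\int_{t<\mu}d\omega\,A_1^\dagger A_1$. In
Appendix \ref{sec:W1} we integrate analytically below a small scale $\nu$. The
poles cancel as matrices, leaving
\begin{equation}
\label{eq:W1}
W^{(1)}(x;\mu) = w(x;\nu)+\int_{\nu<t<\mu}\!d\omega\,A_1^\dagger A_1
+\cO\big(\nu^\delta\,t(x)^{-R}\big)\;.
\end{equation}
The limit $\nu\to0$ gives $W^{(1)}$ in four dimensions. With
$L_\nu = \ln(\mur^2/\nu^2)$ and $y_{kl} = (1-\vec n_k\cdot\vec n_l)/2$,
\begin{equation}
\label{eq:w}
\begin{split}
w ={}& \sum_l\left\{C_l\left[\frac{L_\nu^2}{2}-L_\nu\ln\frac{4E_l^2}{\nu^2}
-\frac{7\pi^2}{12}\right]+\gamma_l\,(L_\nu-\ln4)+b_l\right\}\\
&+\sum_{k\ne l}T_k\cdot T_l\left[(L_\nu-\ln4)\ln y_{kl}-\frac12\ln^2y_{kl}
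-\Li_2(1-y_{kl})\right]-\mathcal I\;.
\end{split}
\end{equation}
The constants are $b_q = \frac72C_F$ and
$b_g = \frac{131}{36}C_A-\frac{17}{18}T_Rn_f$. The last term is a convergent
integral over directions $\vec n$. With $u_l = |\vec n-\vec n_l|$ and
$u = \min_lu_l$,
\begin{equation}
\label{eq:I}
\mathcal I = \int\!\frac{d^2n}{2\pi}\left[\mathcal E\ln u
-\sum_l\frac{4C_l}{u_l^2}\ln u_l\right],\qquad
\mathcal E = -\sum_{k\ne l}T_k\cdot T_l\,\frac{8y_{kl}}{u_k^2u_l^2}\;.
\end{equation}

Two consequences will be used. Differentiating Eq.~(\ref{eq:w}) gives
\begin{equation}
\label{eq:WRG}
\partial W^{(1)}/\partial\ln\mur^2 = G\;.
\end{equation}
Next, take $\nu = \min(\mu,t(x)^{R/\delta})$ in Eq.~(\ref{eq:W1}). The error is
then bounded, $w$ is $\cO(\ell(\nu)^2)$, and so is the integral, by
Eqs.~(\ref{eq:measurebound}) and (\ref{eq:P1}). Hence
\begin{equation}
\label{eq:Wlog}
\|W^{(1)}(x;\mu)\|\lesssim\ell\big(\min(\mu,t(x))\big)^2\;.
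\end{equation}
In particular, $W^{(1)}h_{m+1}$ is integrable.

\subsection{Inclusive probability at second order}

The matrix $W^{(2)}$ multiplies only the $m$ parton tree state. We must show
that it has no poles. Let $\phi(x_m)$ be a smooth function supported on resolved
configurations. Assigning the value $\phi(x_m)$ to every configuration whose
history contains $x_m$ defines an infrared safe observable. Its cross section is
\begin{equation}
\sigma_\phi = \sum_{n=m}^{m+2}\int\! d\Phi_n\,\phi(x_m)\,\Tr[W(x_n)h_n]\;.
\end{equation}
This is finite for every source. We have just shown that each term on the right
is finite, except possibly $\int d\Phi_m\,\phi\,M_m^\dagger W^{(2)}M_m$. Since
$\phi$ is arbitrary, the poles of $W^{(2)}$ have zero expectation value in the
tree amplitude of every source.

These amplitudes include every vector in $\cH(x_m)$. To see this, multiply $m$
fields, each a quark field, an antiquark field, or a gluon field strength.
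Contract them with any invariant color tensor and with constant polarization
data. Act on field $l$ with a polynomial in covariant derivatives that equals 1
at momentum $p_l$ and 0 at the other $p_k$. The tree amplitude at $x_m$ is then
the chosen state, and sums of such operators give all of $\cH(x_m)$. A matrix
whose expectation values all vanish is zero. Thus $W^{(2)}$ is finite, and
requirement 2 is established.

%======================================================================
\section{Second order splitting functions}
\label{sec:S}

\subsection{The splitting operators}

The factor $\cZ$ cancels in $\cD^{-1}\dot\cD$, so that
\begin{equation}
\label{eq:Sexact}
\cS = \cX\,\cR^{-1}\dot\cR\,\cX^{-1}-\dot\cX\cX^{-1}\;.
\end{equation}
The first term adds partons. Through second order,
$\cR^{-1}\dot\cR = \as\dot\cR^{(1)}
+\as^2[\dot\cR^{(2)}-\cR^{(1)}\dot\cR^{(1)}]$. Conjugation with $\cX$ changes
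the single emission amplitude to $A_1+\as A'$, where
\begin{equation}
A' = \AL+\frac12\Big[W^{(1)}+i\pi\cC\ln\frac{\mur^2}{\mu^2},\,A_1\Big]\;.
\end{equation}
By Eqs.~(\ref{eq:RG}) and (\ref{eq:WRG}),
$\partial A'/\partial\ln\mur^2 = \gamma_gA_1/2$. This cancels the running of the
coupling, $d\as/d\ln\mur^2 = -\gamma_g\as^2$. We may therefore set $\mur=\mu$.

The second term of Eq.~(\ref{eq:Sexact}) is
$\rho\mapsto\Gamma\rho+\rho\,\Gamma^\dagger$ with $\Gamma = -\dot XX^{-1}$. The
Hermitian part of $\Gamma$ is fixed by $(1|\cS = 0$. Its anti-Hermitian part is
$i\pi\as\cC$ at first order. At second order it is $-\dot\Omega$ plus a finite
expression built from $W^{(1)}$, $\dot W^{(1)}$, and $\cC$. We choose $\Omega$,
with $\Omega=0$ at $\mu=1$, so that the whole anti-Hermitian part is
$i\pi\as(\mu)\cC$.

Write $\int_\mu d\omega = \int d\omega\,\delta(\ln(t/\mu))$. The operators in
Eq.~(\ref{eq:expansion}), with coupling $\as(\mu)$, are then
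\begin{subequations}
\label{eq:result}
\begin{align}
\cS^{(1,0)}\rho ={}& \int_\mu d\omega\,A_1\rho A_1^\dagger\;,\\
\cS^{(0,1)}\rho ={}& -\frac12\{N^{(1)},\rho\}+i\pi[\cC,\rho]\;,\\
\cS^{(2,0)}\rho ={}& \int_\mu d\omega_1\int_{t_2<\mu}\!\!d\omega_2\,
\big[A_2\rho A_2^\dagger-A_1A_1\rho A_1^\dagger A_1^\dagger\big]\;,\\
\cS^{(1,1)}\rho ={}& \int_\mu d\omega\,
\big[A'\rho A_1^\dagger+A_1\rho A'^\dagger\big]\;,\\
\cS^{(0,2)}\rho ={}& -\frac12\{N^{(2)},\rho\}\;,
\end{align}
\end{subequations}
where $A' = \AL+\frac12[W^{(1)},A_1]$ at $\mur=\mu$ and
\begin{equation}
\begin{split}
N^{(1)} ={}& \int_\mu d\omega\,A_1^\dagger A_1\;,\\
N^{(2)} ={}& \int_\mu d\omega\,\big[A'^\dagger A_1+A_1^\dagger A'\big]
+\int_\mu d\omega_1\int_{t_2<\mu}\!\!d\omega_2\,
\big[A_2^\dagger A_2-A_1^\dagger A_1^\dagger A_1A_1\big]\;.
\end{split}
\end{equation}
The term $i\pi[\cC,\rho]$ vanishes on flavor diagonal states.

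Every quantity here is defined in four dimensions, by Eqs.~(\ref{eq:Ak}),
(\ref{eq:AL}), (\ref{eq:W1}), and (\ref{eq:domega}). The integrals $\int_\mu$
run over configurations with all $\kappa_{kl}\ge\mu$, where the integrands are
bounded. The integrals over $\omega_2$ converge absolutely by Eq.~(\ref{eq:P3}),
for any starting configuration. This proves requirement 3. No two loop integral
has to be evaluated, since $Z^{(2)}$ and $W^{(2)}$ do not appear.

\subsection{Cross sections}

Let $\cO_J$ multiply by a bounded function $J(x)$ that changes by
$\cO(t^\beta)$, with $\beta>0$, when $x$ is replaced by its parent. Define
$\sigma_J(\mu) = (1|\cO_J\cD^{-1}(\mu)|\rho)$. Then
\begin{equation}
\dot\sigma_J(\mu) = -(1|\cO_J\,\cS(\mu)\,\cD^{-1}(\mu)|\rho)\;.
\end{equation}
Since $(1|\cS = 0$, the right side consists of the emission terms weighted by
the change in $J$, which is $\cO(\mu^\beta)$. The remaining factors are bounded
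by powers of $\ell(\mu)$. This follows from Eqs.~(\ref{eq:measurebound}),
(\ref{eq:P1}), (\ref{eq:P4}), and (\ref{eq:Wlog}), if in $\cS^{(2,0)}$ we switch
to Eq.~(\ref{eq:P3}) for $t_2<\mu^{R/\delta}$. Thus
$|\dot\sigma_J|\lesssim\mu^{\beta/2}$, uniformly for small $\epsilon$.

For $\epsilon<0$ and $\mu\to0$ we have $\cR\to1$ and $W\to Z^\dagger Z$, so that
$\sigma_J(\mu)$ tends to the QCD cross section $\sigma_J$. Integrating from $0$
to $\mu_{\rm f}$ and then letting $\epsilon\to0$ gives
\begin{equation}
\label{eq:sigma}
\sigma_J = (1|\cO_J\,\cU(\mu_{\rm f},\mu_{\rm H})\,\cD^{-1}(\mu_{\rm H})|\rho)
+\cO(\mu_{\rm f}^{\beta/2})
\end{equation}
through relative order $\as^2$. The shower, started from the subtracted state,
reproduces the next-to-next-to-leading order cross section for any number of
jets.

%======================================================================
\section{Completely positive evolution}
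\label{sec:positive}

The operator $\cS^{(2,0)}$ is a difference of two positive maps, and it can give
negative rates. In a classical shower one would absorb it by multiplying the
second branching by a ratio of squared matrix elements \cite{GKS}. For a density
matrix we need the analogous ratio of amplitudes, $A_2/A_1$. This can be defined
because one emission loses no information about the color and spin state.

Appendix \ref{sec:inverse} constructs a map $A^+$ from $\cH(x_{m+1})$ to
$\cH(x_m)$. It obeys $\|A^+\|\le1/2$ for all configurations and, for resolved
$x_m$,
\begin{equation}
\label{eq:inverse}
\|A^+\|\lesssim t_1\;,\qquad \|A^+A_1-1\|\lesssim t_1^\delta\;.
\end{equation}
We use it to define, for every configuration with at least four partons,
\begin{equation}
\label{eq:Atilde}
\tilde A_1 = A_1+(A_2-A_1A_1)\,A^+\;.
\end{equation}
Here $A^+$ undoes the previous step of the history, and $A_2-A_1A_1$ redoes that
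step together with the present one. With three partons we keep
$\tilde A_1 = A_1$. Since the history is a function of the momenta,
$\tilde A_1$ needs no stored information about earlier emissions. We also set
$\tilde A_2 = \tilde A_1\tilde A_1$.

We check that $\tilde A_1$ and $\tilde A_2$ obey the estimates of
Sec.~\ref{sec:amplitudes} when $x_m$ is resolved. By Eq.~(\ref{eq:P3}), at any
step of any history,
\begin{equation}
\label{eq:Adiff}
\|\tilde A_1(x_n)-A_1(x_n)\|\lesssim t(x_n)^{\delta-1}\,t(x_{n-1})^{-R}\;.
\end{equation}
For $n=m+2$ this preserves Eq.~(\ref{eq:P3}). For $n=m+1$ it gives
$\tilde A_1 = A_1+\cO(t_1^{\delta-1})$, which preserves the single emission
estimates. Eqs.~(\ref{eq:P1}) and (\ref{eq:inverse}) give
$\|\tilde A_1(x_{m+2})\|\lesssim1/t_2$. Therefore
\begin{equation}
\tilde A_2 = \tilde A_1(x_{m+2})A_1+\cO\!\left(\frac{t_1^\delta}{t_1t_2}\right)
= A_1A_1+(A_2-A_1A_1)A^+A_1+\cO\!\left(\frac{t_1^\delta}{t_1t_2}\right)
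= A_2+\cO\!\left(\frac{t_1^\delta}{t_1t_2}\right).
\end{equation}
This supplies the remaining parts of Eqs.~(\ref{eq:P1}) and (\ref{eq:P2}). By
Eq.~(\ref{eq:Adiff}), Eq.~(\ref{eq:W1}) holds for $\tilde A_1$ with the same
function $w$.

We may thus repeat Secs.~\ref{sec:D} and \ref{sec:S} with $\tilde A_1$ and
$\tilde A_2$, using $\tilde A_1$ also in Eq.~(\ref{eq:RG}). All three
requirements and Eq.~(\ref{eq:sigma}) hold as before, but now $\cS^{(2,0)}=0$.
Up to terms of order $\as^3$, the splitting operator is
\begin{equation}
\label{eq:lindblad}
\begin{split}
\cS(\mu)\rho ={}& \int_\mu d\omega\left[L\rho L^\dagger
-\frac12\{L^\dagger L,\rho\}\right]+i\pi\as(\mu)\,[\cC,\rho]\;,\\
L ={}& \sqrt{\as(\mu)}\left\{\tilde A_1+\as(\mu)
\Big(\AL+\frac12[W^{(1)},\tilde A_1]\Big)\right\}.
\end{split}
\end{equation}
This has Lindblad form \cite{Lindblad,GKSu}. For $\mu\ge\mu_{\rm f}$, an
emission can only produce configurations with all $\kappa_{kl}\ge\mu_{\rm f}$.
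These have at most $2/\mu_{\rm f}$ partons, and $L$ is bounded on them. As long
as $\as(\mu)$ is finite in this range, the generator is bounded and its ordered
exponential exists beyond perturbation theory. The exponential is completely
positive and conserves probability exactly. A normalized pure state $\psi$ emits
at the nonnegative rate $\int_\mu d\omega\,\|L\psi\|^2$.

%======================================================================
\section{Conclusions and outlook}

We have constructed the infrared singular operator $\cD$ for $e^+e^-$
annihilation through order $\alpha_{\rm s}^2$ and derived from it the operators
$\cS^{(2,0)}$, $\cS^{(1,1)}$, and $\cS^{(0,2)}$ that were left open in
Ref.~\cite{NS26}. Their ingredients are tree currents with up to three final
partons, the one loop soft and collinear amplitudes, and the finite matrix
$W^{(1)}$. The same singularities can be described by a completely positive
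equation with a single emission operator.

The accuracy that we have shown is the one demanded in Ref.~\cite{NS26}:
agreement with QCD through second order, starting from any resolved state. We
have not determined which logarithms the ordered exponential sums. The
positivity result concerns the evolution, and the starting state
$\cD^{-1}(\mu_{\rm H})|\rho)$ need not be positive. The amplitude $\tilde A_1$
is finite for every nonsingular configuration, but we have proved
$\|\tilde A_1\|\lesssim1/t$ only within two steps of a resolved one. A bound for
longer histories would be useful for an event generator. Such a program will
also need approximations in color, and Eqs.~(\ref{eq:result}) and
(\ref{eq:lindblad}) provide exact operators against which these can be tested.

%======================================================================
\appendix

\section{Momentum mapping}
\label{sec:mapping}

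Let $\hat p_k$ be the momenta of $x_{m+1}$, and define
$\vec t = E_j(\vec n_j-\vec n_i)$, so that $|\vec t\,| = t$. The softest parton
has energy at most $1/3$, so $t\le2/3$. Set $\tilde p_i = \hat p_i/z_i$ and
$\tilde p_k = \hat p_k$ for $k\ne i,j$. These momenta sum to $(1,-\vec t\,)$.
The parent configuration is
\begin{equation}
\label{eq:map}
p_k = (1-t^2)^{-1/2}\,\Lambda\,\tilde p_k\;,
\end{equation}
where $\Lambda$ is the pure boost to the rest frame of $(1,-\vec t\,)$.

The transformation (\ref{eq:map}) multiplies each energy and each
$|\vec n_k-\vec n_l|$ by a factor $1+\cO(t)$ that is bounded away from zero. The
recombination can only increase the distances $\kappa_{kl}$ of the remaining
pairs, and by at most a factor 2. Hence $t_2\lesssim t_1$ and
$t_2\le t_1[1+\cO(t_2)]$, which is Eq.~(\ref{eq:strip}).

Conversely, choose $x_m$, an emitter $i$, and a vector $\vec t$. Invert
Eq.~(\ref{eq:map}) and set
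\begin{equation}
E_j = \frac{t^2}{-2\,\vec t\cdot\vec{\tilde n}_i}\;,\qquad
\vec{\hat p}_j = \vec t+E_j\vec{\tilde n}_i\;,\qquad
z_i = 1-\frac{E_j}{\tilde E_i}\;,\qquad \hat p_i = z_i\tilde p_i\;.
\end{equation}
Let $\Theta_i$ be 1 if $0<E_j<\tilde E_i/2$ and $(i,j)$ is the closest pair of
the result, and 0 otherwise.

The Jacobian has three factors. Changing from $\hat p_i$ to $\tilde p_i$ at
fixed $\hat p_j$ gives $z_i^{1-2\epsilon}$. Changing from $\vec{\hat p}_j$ to
$\vec t$ at fixed $\tilde p_i$ gives $1/(1-\cos\theta)$, which turns $1/(2E_j)$
into $1/(2|\vec t\cdot\vec{\tilde n}_i|)$. The rescaling of the $m$ particle
phase space gives a power of $1-t^2$. Thus
\begin{equation}
\label{eq:domega}
d\omega = \sum_{i=1}^m(\pi e^{\gamma_E}\mur^2)^\epsilon\,
\frac{d^{3-2\epsilon}t}{2\pi\,|\vec t\cdot\vec{\tilde n}_i|}\,
z_i^{1-2\epsilon}\,(1-t^2)^{m-2-(m-1)\epsilon}\,\Theta_i\;.
\end{equation}
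In the allowed region, $|\vec t\cdot\vec{\tilde n}_i|/t = t/(2E_j)\ge t$. The
angle between $\vec t$ and $\vec{\tilde n}_i$ is related to the angle between
$\vec t$ and $\vec n_i$ by aberration, with a bounded Jacobian. The angular
integral is therefore $\cO(\ell(t))$, which gives Eq.~(\ref{eq:measurebound}).

%======================================================================
\section{Bounds on tree graphs}
\label{sec:bounds}

Here we prove Eqs.~(\ref{eq:P1}), (\ref{eq:P2}), and (\ref{eq:P3}), with
$\delta=1/2$.

{\em Vertices.} For a line with momentum $q = E(1,\vec v)$, let
$\vartheta^2 = 1-\vec v^{\,2}$ and $\lambda = q^2/E = E\vartheta^2$. The gluon
numerator $1-\vec v\,\vec v^{\,T}$ and the fermion numerator
$(\gamma\cdot q)\gamma^0 = E(1+\vec\alpha\cdot\vec v)$ are nonnegative matrices.
We assign the square root of the numerator to each end of the line. A vertex is
then contracted with vectors $\vec e$ and spinors $\sqrt E\,\xi$, with $\vec e$
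and $\xi$ bounded and
\begin{equation}
\label{eq:ends}
|\vec v\cdot\vec e\,|\lesssim\vartheta\;,\qquad
|(1-\vec\alpha\cdot\vec v)\,\xi|\lesssim\vartheta\;.
\end{equation}
External wave functions obey these conditions with $\vartheta=0$.

At a vertex $0\to1+2$ with $E_2\le E_1$, momentum conservation gives
\begin{equation}
\lambda_0 = \lambda_1+\lambda_2+\frac{E_1E_2}{E_0}\,|\vec v_1-\vec v_2|^2\;.
\end{equation}
So the three $\vartheta$'s and all differences of the three velocities are
$\cO(\Theta)$, where $\Theta^2 = \lambda_0/E_2$. Each term of the three gluon
vertex contains a momentum dotted into one of the $\vec e$. By
Eq.~(\ref{eq:ends}) it is $\cO(E_0\Theta)$. For the quark-gluon vertex, put the
identity
$\{\vec\alpha\cdot\vec e,\vec\alpha\cdot\vec v\} = 2\,\vec e\cdot\vec v$ between
the two spinors. This shows that
$\xi^\dagger\vec\alpha\cdot\vec e\,\xi' = \cO(\Theta)$, so this vertex is also
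$\cO(E_0\Theta)$. Dividing by $q_0^2 = E_0\lambda_0$ leaves
$\cO(1/\sqrt{E_2\lambda_0})$.

Let $k$ and $k'$ be the hardest final partons of the two branches, with $k$ the
softer of them. Then $E_2\ge E_k$. Also
$q_0^2\ge E_kE_{k'}|\vec n_k-\vec n_{k'}|^2$ and $E_0\le3E_{k'}$. Hence the
vertex with its incoming propagator is $\cO(1/\kappa_{kk'})$. We say that it
supplies a {\em link} $(k,k')$ of length $\kappa_{kk'}$. A four gluon vertex
with hardest parton $k''$ supplies two links, because
$q_0^2\ge2\kappa_{kk''}\kappa_{k'k''}$.

The square root left at the initial end of a current, multiplied by $\chi$ of
Eq.~(\ref{eq:chi}), is bounded. So each graph in $A_k$ is bounded by a constant
over the product of the lengths of its $k$ links. Different links have different
softer ends.

{\em Links.} Every link is at least as long as $t(x_{m+k})$. For $k=2$, one of
the two links $(k,k')$ has a softer end other than $j$. If $k'\ne j$, this pair
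is present in $x_{m+1}$, so $\kappa_{kk'}\gtrsim t_1$. If $k'=j$, then
$|\vec n_k-\vec n_i|\le2|\vec n_k-\vec n_j|$, because $i$ is nearest to $j$.
Hence $2\kappa_{kj}\ge\kappa_{ki}\gtrsim t_1$. In all cases the longest link has
length $D\gtrsim t_1$. This proves Eq.~(\ref{eq:P1}).

{\em Factorization.} We now show that, for $k=1,2$,
\begin{equation}
\label{eq:master}
\|M_{m+k}-A_kM_m\|\lesssim t_0^{-R}\,\frac{t_1^{1/2}}{t_1\cdots t_k}\;,
\end{equation}
with a constant that does not depend on $x_m$.

Call a line of a graph for $M_{m+k}$ {\em hard} if it leads to at least two
survivors. The survivors have energies and relative angles $\gtrsim t_0$, so
hard lines have $q^2\gtrsim t_0^2$ and $E\gtrsim t_0$. The source and the hard
lines, with their vertices, form a subgraph $H$. It is bounded by a power of
$1/t_0$, and so are its difference quotients in the momenta. The rest of the
graph consists of subtrees attached to $H$, each with at most one survivor.

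If some subtree has no survivor, there are fewer than $k$ links. The graph is
then $\cO(t_0^{-R})$ for $k=1$ and $\cO(t_0^{-R}/t_2)$ for $k=2$, which is
within the bound (\ref{eq:master}).

In the other graphs there are exactly $m$ subtrees. Their final partons form one
of the partitions in Eq.~(\ref{eq:Ak}), and $H$ is an amputated graph for $M_m$
with momenta $q_l$ in place of $p_l$. We claim that
\begin{equation}
\label{eq:qminusp}
|q_l-p_l|\lesssim D/t_0^2\;.
\end{equation}
Indeed, $p_l$ differs by $\cO(t_1)$ from the total momentum of the partons that
are clustered into $l$. Suppose that one of these, $b$, lies in $I_{l'}$ with
$l'\ne l$. The clustering gives $E_b|\vec n_b-\vec n_l|\lesssim t_1$, where $l$
now stands for the survivor. Following links to the hardest parton of $I_{l'}$
gives $\kappa_{bl'}\lesssim D$. Since $E_{l'}$ and $|\vec n_l-\vec n_{l'}|$ are
$\gtrsim t_0$, the triangle inequality gives $E_b\lesssim D/t_0^2$. This proves
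Eq.~(\ref{eq:qminusp}).

We replace $q_l$ by $p_l$ in $H$ and $E_{I_l}$ by $p_l^0$ where needed, at a
relative cost $\cO(Dt_0^{-R})$. Between $H$ and subtree $l$ we insert the
projector $\Pi_l$ onto the physical states of $p_l$. This is the sum over spins
of $\chi$ times the outgoing wave function. For both gluons and fermions, the
square root of the numerator acting on $1-\Pi_l$ is bounded by a constant times
$(1-\vec v_l\cdot\vec p_l/p_l^0)^{1/2}$. By Eq.~(\ref{eq:qminusp}) this is
$\cO(D^{1/2}t_0^{-R})$. After these replacements, the graphs sum to exactly
$A_kM_m$. The error is at most a constant times $t_0^{-R}D^{1/2}$ over the
product of the link lengths. One link has length $D\gtrsim t_1$ and any other
has length at least $t_2$, which gives Eq.~(\ref{eq:master}).

For resolved $x_m$, Eq.~(\ref{eq:master}) is Eq.~(\ref{eq:P2}). With $k=1$ and
$x_{m+1}$ in place of $x_m$, it bounds the first term of Eq.~(\ref{eq:P3}). The
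second term is bounded in the same way, by regarding $A_2$ as the amplitude of a
point vertex with $m$ legs and fixed momenta $p_l$ in the wave functions
(\ref{eq:chi}). The restriction on partitions in Eq.~(\ref{eq:Ak}) does not
involve parton $j$. So all attachments of $j$ are present, and the hard
subgraphs sum to $A_1(x_{m+1})$.

%======================================================================
\section{The first order inclusive matrix}
\label{sec:W1}

We need $\int_{t<\nu}d\omega\,A_1^\dagger A_1$ for small $\nu$. The graphs in
$A_1$ have a single vertex. By inspection, the integrand differs from its soft
limit by a relative $\cO(z_j^{1/2})$ and from its collinear limit by a relative
$\cO(\theta)$. The coefficients are bounded by powers of $1/t(x)$. Up to the
error in Eq.~(\ref{eq:W1}), we may thus use the soft limit plus the collinear
limit minus their overlap. The condition $\Theta_l$ reduces to $z_j<1/2$ and
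$u_l=u$. The collinear limit minus the overlap can be integrated over all
angles, since it is power suppressed where $u_l\ne u$. The soft limit minus the
overlaps can be integrated over all energies, since it has no collinear
singularity.

{\em Collinear part.} Let $N_\epsilon = e^{\gamma_E\epsilon}/\Gamma(1-\epsilon)$.
The azimuthal integral removes the spin correlations, and parton $l$ gives
\begin{equation}
w_l = N_\epsilon\left(\frac{\mur^2}{E_l^2}\right)^{\epsilon}
\int_0^{1/2}\!\!dz\,[z(1-z)]^{-2\epsilon}P_l(z)
\int_0^4\!\frac{du^2}{u^2}\left[u^2\Big(1-\frac{u^2}{4}\Big)\right]^{-\epsilon}
\theta(zE_lu<\nu)\;.
\end{equation}
Summed over the flavor of the softer daughter, the splitting functions are
\begin{equation}
\begin{split}
P_q ={}& C_F\left[\frac2z+\frac2{1-z}-3-\epsilon\right],\\
P_g ={}& C_A\left[\frac2z+\frac2{1-z}-4+2z(1-z)\right]
+2T_Rn_f\left[1-\frac{2z(1-z)}{1-\epsilon}\right].
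\end{split}
\end{equation}
We separate the term $2C_l/z$ from $(1-z)^{-2\epsilon}P_l$. For that term we do
the $z$ integral first, and for the rest we do the $u$ integral first. The
second step needs
\begin{equation}
\int_0^{1/2}\!dz\left[(1-z)^{-2\epsilon}P_l-\frac{2C_l}{z}\right]
= C_l\ln4-\gamma_l+\epsilon\left[\frac{\pi^2}{3}C_l+\gamma_l\ln4-b_l\right]
+\cO(\epsilon^2)\;.
\end{equation}
The result is
\begin{equation}
\label{eq:wl}
w_l = N_\epsilon\,e^{\epsilon L_\nu}\left\{\frac{C_l}{\epsilon^2}
+\frac1\epsilon\left[\gamma_l-C_l\ln\frac{4E_l^2}{\nu^2}\right]
-\frac{\pi^2}{2}C_l-\gamma_l\ln4+b_l\right\}+\cO(\epsilon)\;.
\end{equation}

{\em Wide angle part.} The energy integral gives
\begin{equation}
w_{\rm s} = -\frac{N_\epsilon\,e^{\epsilon L_\nu}}{2\epsilon}
\int\![dn]\left[\mathcal E\,u^{2\epsilon}
-\sum_l\frac{4C_l}{u_l^2}\,u_l^{2\epsilon}\right],
\end{equation}
where $[dn]$ is the solid angle divided by the total azimuthal angle. The
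angular integral converges. The factors $u^{2\epsilon}$ and $u_l^{2\epsilon}$
contribute $2\epsilon\,\mathcal I$ to it. For the remainder we use color
conservation and the standard integral \cite{vanNeerven}
\begin{equation}
\int\![dn]\left[\frac{8y_{kl}}{u_k^2u_l^2}-\frac{2}{u_k^2}-\frac{2}{u_l^2}\right]
= 4^{-\epsilon}\left\{2\ln y_{kl}
-\epsilon\left[\ln^2y_{kl}+2\Li_2(1-y_{kl})\right]\right\}+\cO(\epsilon^2)\;.
\end{equation}
Thus $w_{\rm s}$ is $\sum_{k\ne l}T_k\cdot T_l\ln y_{kl}/\epsilon$ plus the
second line of Eq.~(\ref{eq:w}).

The poles of $w_{\rm s}+\sum_lw_l$ are $\cC/\epsilon^2+G/\epsilon$, as one sees
using $s_{kl} = 4E_kE_ly_{kl}$. They cancel $Z^{(1)}+Z^{(1)\dagger}$, and the
finite terms give Eq.~(\ref{eq:w}).

The integrand of $\mathcal I$ is $\cO(|\ln u|/u^2)$ at small $u$. It is also
$\cO(t(x)^{-R}|\ln u|/u)$. Splitting the integral at $u = t(x)^R$ shows that
$\mathcal I = \cO(\ell(t(x))^2)$, as used for Eq.~(\ref{eq:Wlog}).

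As a check, take a $q\bar q$ state and $\mur=1$. Then
$\mathcal I = -\pi^2C_F/6$. Adding the finite virtual correction
$C_F(7\pi^2/6-8)$ to $w$ gives, with $y_{\rm cut} = \nu^2$,
\begin{equation}
C_F\left[-\ln^2y_{\rm cut}-3\ln y_{\rm cut}-1+\frac{\pi^2}{6}-6\ln2\right].
\end{equation}
This is the known first order Durham two jet rate at small $y_{\rm cut}$,
normalized to the Born cross section \cite{Dissertori}.

%======================================================================
\section{Inverse of the emission amplitude}
\label{sec:inverse}

Let $\vec e$ be the unit vector orthogonal to $\vec n_j$ in the plane of
$\vec n_i$ and $\vec n_j$, pointing toward $\vec n_i$. Let $P_\parallel$ select
the states in which $j$ is a gluon with polarization $-\vec e$. Define
\begin{equation}
A_\parallel = \frac{1}{E_j}\bigg[c_i\,\Sigma\,T_i^a+\sum_{k\ne i}c_k\,T_k^a\bigg]\;,
\qquad c_k = \frac{\vec e\cdot\vec n_k}{1-\vec n_j\cdot\vec n_k}\;.
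\end{equation}
The matrix $\Sigma$ acts on the spin of $i$. It is $(1+z_i)/(2\sqrt{z_i})$ for a
quark or antiquark. For a gluon it is $1+z_j^2/z_i$ for polarization in the
plane and $1$ for polarization normal to it. These numbers are the ratios of the
collinear limits of the vertices to the eikonal vertex. Since $\Sigma\to1$ for
$z_j\to0$, $A_\parallel$ has the same soft limit and the same collinear limit as
$P_\parallel A_1$. As before, for resolved $x_m$,
\begin{equation}
\label{eq:Aparallel}
P_\parallel A_1 = A_\parallel+\cO(t_1^{\delta-1})\;.
\end{equation}
We set
\begin{equation}
A^+ = \left[A_\parallel^\dagger A_\parallel+\frac{1}{t_0t_1}\right]^{-1}
A_\parallel^\dagger P_\parallel\;.
\end{equation}
Only color matrices have to be inverted, one for each flavor assignment and
eigenvalue of $\Sigma$, so the definition makes sense in any dimension. For all
configurations $\|A^+\|\le\frac12\sqrt{t_0t_1}\le\frac12$.
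Eq.~(\ref{eq:inverse}) will follow from Eq.~(\ref{eq:Aparallel}) once we show
that, for resolved $x_m$ and small $t_1$,
\begin{equation}
\label{eq:lower}
\|A_\parallel\psi\|\gtrsim\|\psi\|/t_1\;.
\end{equation}

Use stereographic coordinates $\zeta_k = \cot(\theta_{jk}/2)e^{i\varphi_k}$,
with the azimuth measured from $\vec e$. Then $c_k = {\rm Re}\,\zeta_k$ and
$c_i = \zeta_i$. Since $i$ is nearest to $j$, we have $|\zeta_k|\le\zeta_i$.
The formula for the chord length gives
$|\zeta_i-\zeta_k|\ge\frac12\zeta_i|\vec n_i-\vec n_k|$. Therefore
\begin{equation}
c_i-c_k\ge\frac{|\zeta_i-\zeta_k|^2}{2\zeta_i}
\ge\frac{c_i}{8}\,|\vec n_i-\vec n_k|^2\;.
\end{equation}
For fixed flavors and a fixed eigenvalue of $\Sigma$, we can then write
$A_\parallel = (c_i/E_j)\,Y_1^a$, where
\begin{equation}
Y_n^a = \sum_k\beta_k^n\,T_k^a\;,\qquad 1\le\beta_i\le\frac32\;,\qquad
-1\le\beta_k\le1-\frac18|\vec n_i-\vec n_k|^2\quad(k\ne i)\;.
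\end{equation}
The prefactor is $c_i/E_j = 2\cos(\theta/2)/t_1$. Momentum conservation requires
some parton to have $\vec n_k\cdot\vec n_j\ge-E_j/(1-E_j)$, and $E_j<t_1$ if
$\theta>\pi/2$. So $\cos(\theta/2)$ is bounded below for small $t_1$.

The color algebra gives $f^{abc}[Y_n^a,Y_1^b] = iC_AY_{n+1}^c$. Each $Y_n$ is
bounded, so induction gives $\|Y_n\psi\|\lesssim\|Y_1\psi\|$ for $1\le n<m$. In
addition $Y_0\psi=0$, because $\psi$ is a color singlet. The polynomial
$\prod_{k\ne i}(\beta-\beta_k)/(\beta_i-\beta_k)$ expresses $T_i^a$ as a linear
combination of $Y_0^a,\dots,Y_{m-1}^a$. Its coefficients are bounded when $x_m$
is resolved. Hence
\begin{equation}
C_i\,\|\psi\|^2 = \sum_a\|T_i^a\psi\|^2\lesssim\sum_a\|Y_1^a\psi\|^2\;,
\end{equation}
which proves Eq.~(\ref{eq:lower}).

%======================================================================
\end{document}
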